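\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\hess}{\operatorname{hess}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dv}{\operatorname{div}}
\def\<{\langle}
\def\>{\rangle}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\proof{\noindent{\it Proof: }}
\def\qed{\hfill$\blacksquare$\medskip}
\begin{document}

\title{A Hilbert type theorem for the hyperbolic space in the least codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is conjectured that the hyperbolic space $\Hy^n$ admits no isometric
immersion into $\R^{2n-1}$. We prove this in every dimension, and for spherical and
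hyperbolic ambient spaces as well, under a growth condition on the ratio between the
geodesic and the normal curvatures of the lines of curvature. The condition is needed
only on a half-space, and the second fundamental form may grow arbitrarily.
\end{abstract}

By a theorem of Hilbert \cite{Hi}, the hyperbolic plane cannot be isometrically
immersed in $\R^3$. Cartan \cite{Ca} showed that $2n-1$ is the least dimension of a
Euclidean space that contains isometric copies of open pieces of the hyperbolic
space $\Hy^n$ of curvature $-1$. Whether the whole of $\Hy^n$, $n\geq 3$, can be
immersed in $\R^{2n-1}$, or in a space form $\Q^{2n-1}_b$ of curvature $b>-1$, is
one of the oldest questions on complete submanifolds. The expected answer is
negative; see \cite{Br} and \cite{DOV}.

Moore \cite{Mo} proved that such an immersion has flat normal bundle and global
principal coordinates. The resulting generalized sine-Gordon equation was studied
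by Aminov \cite{Am} and Tenenblat-Terng \cite{TT}. The works of Xavier \cite{Xa},
Pedit \cite{Pe} and Nikolayevsky \cite{Ni} exclude all nontrivial quotients of
$\Hy^n$. For $\Hy^n$ itself, Bolotov \cite{Bo} showed that the mean curvature must be
unbounded, and Dajczer, Onti and Vlachos \cite{DOV} that the second fundamental form
must grow at least exponentially. The last two results come from comparing the
hyperbolic metric with the flat metric of the principal coordinates. They give no
obstruction once the second fundamental form is large, as it is on the pseudosphere.

In this paper we find an obstruction that does not restrict the size of the second
fundamental form. To state it, let $f\colon\Hy^n\to\Q_b^{2n-1}$ be an isometric
immersion with third fundamental form $I\!I\!I$. The metric
$$
g_0=g+\frac{1}{1+b}\,I\!I\!I,
$$
where $g$ is the hyperbolic metric, is complete and flat. Fix $o\in\Hy^n$ and denote
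by $r$ and $\rho$ the distances to $o$ for $g$ and $g_0$, respectively. Thus
$r\leq\rho$. There are $n$ lines of curvature through each point. If $k_i$ are their
geodesic curvatures and $\eta_i$ their normal curvature vectors, we set
$$
\Theta=\max_{1\leq i\leq n}\frac{k_i}{1+\|\eta_i\|}.
$$
Our main result follows from an intrinsic and more precise estimate, namely,
Theorem \ref{main} in Section 2.

\begin{theorem}\label{intro}
For each $n\geq 2$ there is $\varepsilon=\varepsilon(n)>0$ with the following
property. There is no smooth isometric immersion $f\colon\Hy^n\to\Q_b^{2n-1}$,
$b>-1$, that satisfies
\be\label{growth}
\Theta\leq C\big(\rho^{1/10}+e^{\varepsilon\sqrt r}\big)
\ee
on some half-space of $\Hy^n$ for some constant $C$.
\end{theorem}

For instance, (\ref{growth}) holds if the geodesic curvatures of the lines of
curvature grow at most polynomially in $r$, or if they are bounded by a constant
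multiple of the normal curvatures. The obstruction is a global one, since a whole
horoball can be immersed in $\R^{2n-1}$ with $\Theta\leq 1$. We stress that the
conjecture without any growth condition is not settled here for $n\geq 3$.

The starting point is the method of Al\'ias, Dajczer and Rigoli \cite{ADR}, who
obtain curvature estimates for complete hypersurfaces from an Omori-Yau principle
for trace operators $\mathrm{Tr}\,(P\circ\hess)$. In our case the relevant tensor
$P$ is the one that expresses $g$ in terms of $g_0$. We prove a maximum principle for
the corresponding operator that is quantitative in the flat metric, and whose
constants do not depend on how degenerate $P$ is. It implies that a flat ball, seen
in $\Hy^n$, can only grow by branching or through thin necks. We then show that at
most $2n$ thin necks occur at a time. Hence the number of branches grows
exponentially, which the flat metric does not allow. This last count is reminiscent
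of an argument of Burton and Keane \cite{BK} in percolation.

\section{A maximum principle}

This section and the next one are intrinsic. We call a \emph{principal net} on
$\Hy^n$ a smooth diffeomorphism $u=(u_1,\ldots,u_n)\colon\Hy^n\to\R^n$ with $u(o)=0$
such that
\be\label{net}
g=\sum_{i=1}^nv_i^2\,du_i^2,\qquad v_i>0\quad\mbox{and}\quad\sum_{i=1}^nv_i^2=1 .
\ee
We identify $\Hy^n$ with $\R^n$ by means of $u$. We write $\partial_i=v_ie_i$ for the
coordinate vector fields, $D$ and $\dv$ for the Euclidean gradient and divergence,
and $|u|_1=\sum_i|u_i|$. By (\ref{net}), hyperbolic distances do not exceed Euclidean
ones.

The \emph{rotation coefficients} are $h_{ij}=\partial_iv_j/v_i$ for $i\neq j$ and
$h_{ii}=0$. We set $\|h\|^2=\sum_{i,j}h_{ij}^2$. Then
\be\label{conn}
\nabla_{\partial_i}e_i=-\sum_jh_{ji}e_j\qquad\mbox{and}\qquad
\partial_iv_i=-\sum_jh_{ij}v_j .
\ee
The first equation holds in any orthogonal coordinates, and the second one is
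obtained by differentiating $\sum_jv_j^2=1$. In particular,
\be\label{bounds}
\|\nabla_{\partial_i}e_i\|\leq\|h\|\qquad\mbox{and}\qquad
\sum_i(\partial_iv_i)^2\leq\|h\|^2 .
\ee

Consider the operator $L=\mathrm{Tr}\,(P\circ\hess)$, where $Pe_i=v_i^2e_i$ and the
Hessian is that of $g$. Given a smooth function $w$, put $q_i=e_i(w)$. From
(\ref{conn}) we get
\be\label{dq}
\partial_iq_i=v_i\Hess w(e_i,e_i)-\sum_jh_{ji}q_j .
\ee
Multiplying by $v_i$, adding and using the second equation in (\ref{conn}) gives
\be\label{L}
Lw=\sum_i\big(v_i\,\partial_iq_i-q_i\,\partial_iv_i\big).
\ee
In coordinates $L=\sum_i(\partial_i^2-2(\partial_iv_i/v_i)\partial_i)$, and the first
order coefficients are not controlled by $\|h\|$ where some $v_i$ is small. Formula
(\ref{L}) allows us to avoid them.

For $R,t>0$, let $\Omega(R,t)$ be the connected component of the open set
$\{|u|_1<R\}\cap\{r<t\}$ that contains $o$, and let
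$$
S(R,t)=\overline{\Omega(R,t)}\cap\{r=t\}.
$$
By a \emph{height function} we mean the signed distance to a complete totally geodesic
hypersurface of $\Hy^n$.

\begin{theorem}\label{maxprinc}
There is $C_0=C_0(n)$ with the following property. Let $\tau$ be a height function,
let $R>0$, $t\geq1$, $\Lambda\geq 1$ and $0<\delta\leq1$, and let
$$
K\geq C_0\,\Lambda^4\delta^{-4}\,t .
$$
Assume that $\|h\|\leq\Lambda$ on $\Omega(R+K,t)\cap\{\tau>0\}$. If
$\tau(x)\geq\delta$ at a point $x\in\Omega(R,t)$ with $r(x)\leq t-1$, then $\tau>0$
at some point of $S(R+K,t)$.
\end{theorem}

\proof Sliding the hypersurface $\{\tau=0\}$ along its perpendicular through $x$
towards $x$ makes the half-space $\{\tau>0\}$ smaller. Thus we may assume that
$\tau(x)=\delta$, and then $\tau\leq 3t$ on $\Omega=\Omega(R+K,t)$. We suppose that
$\tau\leq0$ on the possibly empty set $S(R+K,t)$, and look for an upper bound for $K$.
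In this proof, $c$ and $C$ denote positive constants that depend only on $n$.

Put $q_i=e_i(\tau)$, so that $\sum_iq_i^2=1$ and $\partial_i\tau=v_iq_i$. Since
$\Hess\tau=\tanh\tau\,(g-d\tau\otimes d\tau)$, we have
$L\tau=\tanh\tau\,(1-|D\tau|^2)$. Using also (\ref{dq}), we see that
\be\label{Ltau}
L\tau\geq\frac{\delta}{3}-|D\tau|^2\quad\mbox{and}\quad|\partial_iq_i|\leq2\Lambda
\quad\mbox{on}\;\;\Omega\cap\{\tau>\delta/2\}.
\ee
Set $\mu=\delta/(48n\Lambda)$ and define a vector field on $\R^n$ by
$$
Y=\sum_i\beta(v_i)\,q_i\,\partial_i,\qquad\beta(v)=v+2\mu\,e^{-v/\mu}.
$$
For $v>0$ the function $\beta$ satisfies
$$
0<\beta(v)-v\leq2\mu\qquad\mbox{and}\qquad 0\leq1+\beta'(v)\leq 2v/\mu .
$$
Hence the Euclidean length of $Y$ is at most $2$, and $Y(\tau)\geq|D\tau|^2$. It follows
from (\ref{L}) that
$$
\dv Y=L\tau+\sum_i(\beta(v_i)-v_i)\,\partial_iq_i
+\sum_i(1+\beta'(v_i))\,q_i\,\partial_iv_i .
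$$
By (\ref{bounds}) and (\ref{Ltau}), on $\Omega\cap\{\tau>\delta/2\}$ we obtain
\be\label{divY}
\dv Y\geq\frac{\delta}{3}-|D\tau|^2-4n\mu\Lambda-\frac{2\Lambda}{\mu}|D\tau|
\geq\frac{\delta}{6}-\lambda|D\tau|^2,
\ee
where
$$
\lambda=1+\frac{12\Lambda^2}{\mu^2\delta}\leq C\Lambda^4\delta^{-3}.
$$

Let $\varphi=\max\{e^{\lambda\tau}-e^{\lambda\delta/2},0\}$ on $\Omega$ and $\varphi=0$
elsewhere. The boundary points of $\Omega$ with $|u|_1<R+K$ belong to $S(R+K,t)$,
and $\varphi$ vanishes near them. Thus $\varphi$ is locally Lipschitz on
$\{|u|_1<R+K\}$. Where $\varphi>0$ we have
$Y(\varphi)\geq\lambda\varphi|D\tau|^2$. Then (\ref{divY}) yields
$$
\dv(\varphi Y)\geq\frac{\delta}{6}\,\varphi
$$
almost everywhere on $\{|u|_1<R+K\}$.

Let $I(s)$ be the Lebesgue integral of $\varphi$ over the Euclidean ball with center
$x$ and radius $s\leq s_0=K/\sqrt n$. We take $C_0\geq\sqrt n$, so that $s_0\geq1$.
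The divergence theorem gives $2I'\geq\delta I/6$, and therefore
$$
I(s_0)\geq I(1)\,e^{\delta(s_0-1)/12}.
$$
The Euclidean ball with center $x$ and radius $\delta/4$ lies in $\Omega$, and
$\tau\geq3\delta/4$ on it. Since $\lambda\delta\geq4$, this gives $I(1)\geq c\,\delta^n$.
On the other hand, $I(s_0)\leq Cs_0^ne^{3\lambda t}$. Hence
$$
e^{\delta s_0/12}\leq C(\delta s_0)^n\delta^{-2n}e^{3\lambda t}
\leq Ce^{\delta s_0/24}\delta^{-2n}e^{3\lambda t}.
$$
As $\log(1/\delta)\leq\lambda$, we conclude that $\delta s_0\leq C\lambda t$, that is,
$K\leq C\Lambda^4\delta^{-4}t$. This is a contradiction if $C_0$ is large enough.\qed

We will also use the result in the following form.

\begin{corollary}\label{convex}
Let $R,t,\Lambda,\delta,K$ be as in Theorem \ref{maxprinc}, and let
$\mathcal{C}\subset\Hy^n$ be a nonempty closed convex set containing $S(R+K,t)$.
Assume that $\|h\|\leq\Lambda$ on $\Omega(R+K,t)\setminus\mathcal{C}$. Then any
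$x\in\Omega(R,t)$ with $r(x)\leq t-1$ is at hyperbolic distance less than $\delta$
from $\mathcal{C}$.
\end{corollary}

\proof Otherwise, the support hypersurface of $\mathcal{C}$ orthogonal to the shortest
segment from $x$ to $\mathcal{C}$ defines a height function with $\tau\leq0$ on
$\mathcal{C}$ and $\tau(x)\geq\delta$.\qed

\section{The intrinsic estimate}

An \emph{open cone} is the union of the geodesic rays issuing from $o$ whose
directions belong to a nonempty open subset of the unit sphere of $T_o\Hy^n$. The
purpose of this section is to prove the following.

\begin{theorem}\label{main}
There is $C_1=C_1(n)$ with the following property. Let a principal net on $\Hy^n$,
$n\geq2$, and an open cone $\K$ be given. Then, for any sufficiently large $R$ there
is a point of $\K$ at which
$$
|u|_1\leq R,\qquad r\leq C_1\log^2R\qquad\mbox{and}\qquad\|h\|>R^{1/9}.
$$
\end{theorem}

We first collect some facts from hyperbolic geometry. Fix a geodesic ray issuing from
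$o$. Let $d$ be the distance to the complete geodesic that contains it, let $s$ be the
signed arclength parameter of the nearest point on that geodesic, and let
$\vartheta$ be the angle with the ray as seen from $o$. In the hyperboloid model, a point
is written as
$$
(\cosh d\cosh s,\;\cosh d\sinh s,\;y)=(\cosh r,\;\sinh r\cos\vartheta,\;y),
$$
where $y\in\R^{n-1}$ and $|y|=\sinh d=\sinh r\sin\vartheta$. We have
$\Hess y=y\,g$ and
\be\label{fermi}
g=\cosh^2\!d\;ds^2+|dy|^2-\frac{\<y,dy\>^2}{1+|y|^2}.
\ee
In particular, $s$ is $1$-Lipschitz and $|dy(X)|\leq\cosh d\,\|X\|$ for any tangent
vector $X$. The level sets of $s$ are totally geodesic. From
$\tanh s=\tanh r\cos\vartheta$ we get, for $t\geq0$, that
\be\label{shadow}
\vartheta<2e^{-t}\quad\mbox{on the half-space}\;\;\{s>t\}.
\ee
Since $e^{\pm s}\cosh d=\cosh r\pm\sinh r\cos\vartheta$, we also have
\be\label{angle}
e^{-s}\tanh d\leq\tan(\vartheta/2)\qquad\mbox{and}\qquad
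e^{s}\tanh d\leq\cot(\vartheta/2).
\ee
Finally, $y$ and $e^{\pm s}\cosh d$ are restrictions of linear functions. Therefore,
for any constants $c_1,c_2>0$ the set $\{\tanh d\leq c_1e^s+c_2e^{-s}\}$ is convex.

The next result says that along a thin neck only one of the coordinates is effective.
From now on $a=1/(32n)$.

\begin{lemma}\label{neck}
Let $\Lambda\geq1$. Assume that $\|h\|\leq\Lambda$ and $d\leq a^2/\Lambda$ on the closed
Euclidean ball with center $x$ and radius $a/\Lambda$. Then there is an index $j$ such
that at $x$ we have
\be\label{type}
|\partial_js|\geq\frac12\qquad\mbox{and}\qquad
|\partial_is|\leq\frac14\quad\mbox{for}\;\;i\neq j .
\ee
\end{lemma}

\proof By (\ref{bounds}) we have $\|\nabla_{\partial_i}\partial_i\|\leq2\Lambda$ on the
ball. Thus
$$
|\partial_i^2y|=|dy(\nabla_{\partial_i}\partial_i)+v_i^2y|\leq3\Lambda
\qquad\mbox{and}\qquad|y|\leq2a^2/\Lambda .
$$
Taylor's formula at the points $x\pm(a/\Lambda)\partial_i$ gives
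$|\partial_iy(x)|\leq4a$. Put $p_i=\cosh d\;\partial_is$. By (\ref{fermi}), at $x$ we have
$$
|v_i^2-p_i^2|\leq16a^2\qquad\mbox{and}\qquad|p_ip_l|\leq16a^2\quad\mbox{for}\;\;i\neq l.
$$
Choose $j$ with $v_j^2\geq1/n$. Then $p_j^2\geq1/(2n)$, and hence $|p_i|\leq a$ and
$v_i^2\leq17a^2$ for $i\neq j$. Now (\ref{net}) gives $p_j^2\geq1-33na^2$, and
(\ref{type}) follows.\qed

If (\ref{type}) holds and $\sigma=\pm1$ is the sign of $\partial_js$, we say that $x$ has
\emph{type} $(j,\sigma)$. There are $2n$ types, and the type is constant on any connected
set of points that have one.
\medskip

\noindent{\it Proof of Theorem \ref{main}:} Fix $0<\theta_0\leq1$ and $2n+1$ rays
issuing from $o$, with pairwise angles at least $2\theta_0$, such that the cone of
angular radius $2\theta_0$ about each of them is contained in $\K$. Let
$t_*=1+\log(4/\theta_0)$, and choose $R_*$ so that $|u|_1<R_*$ on $\{r\leq t_*\}$. These
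data do not depend on $R$. For large $R$, set
$$
\Lambda=R^{1/9},\qquad\delta=\frac{a^2}{2\Lambda},\qquad\ell=9+\log(1/\delta),\qquad
m=\lceil n\log_2(3R)\rceil .
$$
For $0\leq k\leq m$, define
$$
\theta_k=e^{-2k\ell}\theta_0,\qquad t_k=\ell+\log(1/\theta_k),\qquad
R_k=R_*+K+k(K+8),
$$
where $K=C_0\Lambda^4\delta^{-4}t_m$. Thus $t_{k+1}=t_k+2\ell$ and
\be\label{theta}
\theta_k=e^{\ell-t_k}\geq50\,e^{5-t_k},\qquad\theta_{k+1}=e^{-\ell-t_k}.
\ee
If $R$ is large, then $t_m\leq C_1\log^2R$ for a constant $C_1=C_1(n)$. Moreover,
$R_m=O(R^{8/9}\log^3R)$, so that we may assume $R_m\leq R$. We argue by contradiction and
suppose that
\be\label{hyp}
\|h\|\leq\Lambda\quad\mbox{on}\;\;\K\cap\{|u|_1\leq R\}\cap\{r\leq t_m\}.
\ee

Write $S_k=S(R_k,t_k)$. We say that a finite subset of $S_k$ is \emph{admissible} if any
two of its points are seen from $o$ under an angle of at least $\theta_k$, and the cone
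of angular radius $\theta_k$ about each of its points lies in $\K$. We will prove that
\be\label{claim}
S_k\;\mbox{has an admissible subset with at least}\;2n+2^k\;\mbox{points}
\ee
for $0\leq k\leq m$. This suffices. In fact, the hyperbolic distance $D_0$ between two
points of an admissible subset of $S_m$ satisfies
$$
\sinh(D_0/2)\geq\sinh t_m\sin(\theta_m/2)\geq e^\ell/10 .
$$
Hence their Euclidean distance is at least $1$. The set $\{|u|_1\leq R\}$ contains at most
$(2R+1)^n\leq2^m$ such points, and this contradicts (\ref{claim}).

For $k=0$, take one of the $2n+1$ rays and its point at distance $t_*\leq t_0-1$ from $o$.
This point belongs to $\Omega(R_*,t_0)$ and has height $1$ in the half-space
$\{s>t_*-1\}$. By (\ref{shadow}) we have $\vartheta<\theta_0/2$ on this half-space, which
is thus contained in $\K$. By Theorem \ref{maxprinc} it contains a point of $S_0$. The
$2n+1$ points so obtained form an admissible set.

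Assume now that $k<m$ and that $\{x_1,\ldots,x_N\}\subset S_k$ is admissible. We divide
the inductive argument into three steps.
\medskip

\noindent{\it Step 1. Branching.} Each $x_\nu$ belongs to $\Omega(R_k+8,t_{k+1})$. Apply
Theorem \ref{maxprinc} to the half-space $\{s>t_k-1\}$ defined by the ray through $x_\nu$.
By (\ref{shadow}) and (\ref{theta}) this half-space lies in $\K$, and we obtain a point
$z_\nu\in S_{k+1}$ whose angle with $x_\nu$ is less than
$2e^{1-t_k}\leq\theta_k/50$. In the sequel, the functions $s_\nu,d_\nu,\vartheta_\nu$ refer
to the ray through $z_\nu$. We have
$\sinh d_\nu(x_\nu)\leq2e^{1-t_k}\sinh t_k<3$, and hence
\be\label{position}
d_\nu(x_\nu)\leq2\qquad\mbox{and}\qquad t_k-2\leq s_\nu(x_\nu)\leq t_k .
\ee

We call the index $\nu$ \emph{simple} if there is no point of $S_{k+1}$ with
$\theta_{k+1}<\vartheta_\nu<\theta_k/4$. If $\nu$ is not simple, let $z'_\nu$ be such a
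point. Both $z_\nu$ and $z'_\nu$ make an angle less than $\theta_k/3$ with $x_\nu$, and
$\theta_{k+1}\leq\theta_k/3$. Thus the points $z_\nu$ and $z_\nu'$ together form an admissible subset of
$S_{k+1}$. If at most $2n$ indices are simple, this subset has at least $2N-2n$ points,
and (\ref{claim}) follows for $k+1$. It remains to bound the number of simple indices.
\medskip

\noindent{\it Step 2. A simple index gives a thin neck.} Let $\nu$ be simple. By
(\ref{angle}), the convex set
$$
\mathcal{C}_\nu=\{\tanh d_\nu\leq\theta_{k+1}e^{s_\nu}+8\theta_k^{-1}e^{-s_\nu}\}
$$
contains all points with $\vartheta_\nu\leq\theta_{k+1}$ or
$\vartheta_\nu\geq\theta_k/4$. Hence it contains $S_{k+1}$, and its complement lies in
$\K$. At the points of $\mathcal{C}_\nu$ with $|s_\nu-t_k|\leq5$, we have from
(\ref{theta}) that $\tanh d_\nu\leq9e^{5-\ell}<\delta/6$, and so $d_\nu\leq\delta$.

Let $Q=\{|u|_1<R_k+7\}$ and define
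$$
T_\nu=\{x\in\Omega(R_k+7,t_{k+1}):\;|s_\nu(x)-t_k|\leq3,\;d_\nu(x)\leq3\}.
$$
Since $r\leq t_k+6<t_{k+1}$ on $T_\nu$, this set is closed in $Q$. It contains $x_\nu$ by
(\ref{position}). Let $x'$ be at Euclidean distance at most $a/\Lambda$ from a point of
$T_\nu$. Then $x'\in\Omega(R_k+8,t_{k+1})$, $r(x')\leq t_{k+1}-1$ and
$|s_\nu(x')-t_k|\leq4$. By Corollary \ref{convex} the distance from $x'$ to
$\mathcal{C}_\nu$ is less than $\delta$. Therefore
\be\label{thin}
d_\nu(x')\leq2\delta=a^2/\Lambda .
\ee
Moreover, from $\tan\vartheta=\tanh d/\sinh s$ and (\ref{theta}) we obtain
$$
\vartheta_\nu(x')\leq e^{5-t_k}\leq\theta_k/50 .
$$
The last inequality shows that $x'\in\K$, and that the sets $T_\nu$ of distinct simple
indices are disjoint. In view of (\ref{hyp}) and (\ref{thin}), Lemma \ref{neck} shows that
every point of $T_\nu$ has a type with respect to $s_\nu$. We define the type of $\nu$ as
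that of $x_\nu$.
\medskip

\noindent{\it Step 3. Distinct simple indices have distinct types.} Let $\nu$ be simple of
type $(j,\sigma)$. By (\ref{thin}), the points of $T_\nu$ with $|s_\nu-t_k|<3$ are interior
to $T_\nu$. Move from $x_\nu$ in the direction $\sigma\partial_j$. While we remain in
$T_\nu$, the function $s_\nu$ increases at rate at least $1/2$. By (\ref{position}) and since
$|u(x_\nu)|_1\leq R_k$, we obtain a segment $I_\nu\subset T_\nu$ of Euclidean length at
most $6$ that ends at a point with $s_\nu=t_k+1$. Let $\Sigma_\nu$ be the connected
component of $T_\nu\cap\{s_\nu=t_k+1\}$ through this point.

Then $\Sigma_\nu$ is a smooth connected hypersurface, closed in the open convex set
$Q\subset\R^n$, and all its points have type $(j,\sigma)$. Consequently,
$Q\setminus\Sigma_\nu$ has exactly two components. We denote them by $Q_\nu^+$ and
$Q_\nu^-$ according to the sign of $s_\nu-t_k-1$ near $\Sigma_\nu$.

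We show that $\Sigma_\nu$ meets the $j$-th coordinate axis. The vector field
$$
Z=-\sum_{i\neq j}u_i\partial_i
+\Big(\sum_{i\neq j}u_i\frac{\partial_is_\nu}{\partial_js_\nu}\Big)\partial_j
$$
is tangent to $\Sigma_\nu$. Along its trajectories the function $w=\sum_{i\neq j}|u_i|$
satisfies $w'=-w$, while $|u_j'|\leq w/2$ by (\ref{type}). Hence $|u|_1$ does not increase.
Thus any forward trajectory stays in a compact subset of $\Sigma_\nu$ and converges to a
point of the axis.

Parametrize the axis by $\sigma u_j$. Since $\sigma\partial_js_\nu>0$ on $\Sigma_\nu$, the axis
passes from $Q_\nu^-$ to $Q_\nu^+$ each time it meets $\Sigma_\nu$. Therefore, it meets
$\Sigma_\nu$ for exactly one value $c_\nu$ of the parameter, and its points in $Q_\nu^-$
have parameter less than $c_\nu$.

The connected set $E=\overline{\Omega(R_k,t_k)}\subset Q$ does not meet $\Sigma_\nu$, because
$s_\nu\leq r\leq t_k$ on $E$. The segment $I_\nu$ shows that $x_\nu\in Q_\nu^-$, and hence
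$E\subset Q_\nu^-$. Suppose that $\nu'\neq\nu$ is simple and of the same type. The set
$E\cup I_{\nu'}\cup\Sigma_{\nu'}$ is connected, and it avoids $\Sigma_\nu$ since
$T_\nu\cap T_{\nu'}=\emptyset$. Thus $\Sigma_{\nu'}\subset Q_\nu^-$, which gives
$c_{\nu'}<c_\nu$. Exchanging the two indices gives $c_\nu<c_{\nu'}$, a contradiction.

Hence there are at most $2n$ simple indices, and the proof is complete.\qed

\begin{remark}{\em Neither Theorem \ref{maxprinc} nor Lemma \ref{neck} requires a lower
bound for the functions $v_i$. By (\ref{vi}) below, this is the reason why the second
fundamental form may grow arbitrarily in Theorem \ref{intro}. On the other hand, both
proofs use the equality $\sum_iv_i^2=1$, which comes from the codimension being the least
one. For immersions with flat normal bundle in higher codimension one has in general only
$\sum_iv_i^2\leq1$.}
\end{remark}

\section{Submanifolds of space forms}

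Let $f\colon\Hy^n\to\Q_b^{2n-1}$, $b>-1$, be a smooth isometric immersion with second
fundamental form $\alpha$. The link with the previous sections is the following classical
result of Cartan \cite{Ca} and Moore \cite{Mo}; see also \cite[Chapter 5]{DT}.

\begin{lemma}\label{moore}
There is a principal net on $\Hy^n$ such that $\alpha(e_i,e_j)=0$ for $i\neq j$, and the
vectors $\eta_i=\alpha(e_i,e_i)$ satisfy
\be\label{vi}
v_i=\Big(1+\frac{\|\eta_i\|^2}{1+b}\Big)^{-1/2},\qquad1\leq i\leq n.
\ee
In particular, $g_0=\sum_idu_i^2$.
\end{lemma}

Thus $\rho\leq|u|_1$, and the lines of curvature are the coordinate lines. By (\ref{conn})
their geodesic curvatures satisfy $k_i^2v_i^2=\sum_jh_{ji}^2$. From (\ref{vi}) and the
Cauchy-Schwarz inequality we have $v_i(1+\|\eta_i\|)\leq\sqrt{2+b}$. Hence
\be\label{hTheta}
\|h\|\leq\sqrt{n(2+b)}\;\Theta .
\ee

\noindent{\it Proof of Theorem \ref{intro}:} Take $\varepsilon=1/(10\sqrt{C_1})$, and assume
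that (\ref{growth}) holds on a half-space. There is an open cone $\K$ contained in that
half-space except for a bounded set. Enlarging $C$, we may suppose that (\ref{growth}) holds
on $\K$. At the point given by Theorem \ref{main} we have $\rho\leq R$ and
$e^{\varepsilon\sqrt r}\leq R^{1/10}$. Then (\ref{hTheta}) yields
$$
R^{1/9}\leq2C\sqrt{n(2+b)}\;R^{1/10}
$$
for all large $R$, which is impossible.\qed

The same argument gives an estimate that holds at every large radius and near every
direction.

\begin{corollary}\label{estimate}
Let $f\colon\Hy^n\to\Q_b^{2n-1}$, $b>-1$, be a smooth isometric immersion, and let $\K$ be
an open cone. Then
$$
\sup_{\K\cap\{r\leq t\}}\Theta\geq e^{\varepsilon\sqrt t}
$$
for all sufficiently large $t$.
\end{corollary}

\proof Apply Theorem \ref{main} with $R=e^{\sqrt{t/C_1}}$ and use (\ref{hTheta}).\qed

In the theory of integrable systems, the immersion is described by the matrix
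$A\colon\R^n\to O(n)$ whose $i$-th column is $v_i\,(1,\eta_i/\sqrt{1+b})$, with $\eta_i$
written in a parallel orthonormal normal frame. This is the associated solution of the
generalized sine-Gordon equation. Its columns satisfy $\partial_iA_j=h_{ij}A_i$ for
$i\neq j$, by the Codazzi equation. Hence $\|h\|\leq\|DA\|$, and Theorem \ref{main} has
the following consequence.

\begin{corollary}
No solution $A$ of the generalized sine-Gordon equation with $\|DA\|=o(|u|^{1/9})$ as
$|u|\to\infty$ is associated to an isometric immersion of the whole of $\Hy^n$. In
particular, this applies to all solutions with bounded first derivatives.
\end{corollary}

\begin{remark}{\em The set $\{\rho\leq R\}$ has hyperbolic volume $O(R^n)$, whereas the
volume of $\{r\leq t\}$ grows like $e^{(n-1)t}$. Thus $\rho\geq e^{r/3}$ outside a subset
of $\Hy^n$ of density zero. Off that subset, condition (\ref{growth}) allows $\Theta$ to be
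exponentially large in $r$.}
\end{remark}

\begin{remark}{\em Consider the classical map $f\colon\{u_n>0\}\to\R\times\mathbb{C}^{n-1}$
given by
$$
f(u)=\Big(u_n-\tanh u_n,\;\frac{e^{iu_1}}{\sqrt{n-1}\cosh u_n},\ldots,
\frac{e^{iu_{n-1}}}{\sqrt{n-1}\cosh u_n}\Big).
$$
The induced metric has the form (\ref{net}) with $v_n=\tanh u_n$, and it is that of an open
horoball of $\Hy^n$. The lines of curvature are geodesics and horocycles, so that
$\Theta\leq1$, while the second fundamental form grows exponentially. Hence balls of any
radius can be immersed with $\Theta\leq 1$, and completeness is essential in
Theorem \ref{intro}.}
\end{remark}

\end{document}
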